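\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\Adm}{\mathcal A}
\newcommand{\Pk}{\mathcal C}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sca}{sc}

\title{A characterization of the hereditary $H$-testable families of graphs in the Random Neighbour Oracle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph family is \emph{$H$-testable} if, for every graph $H$, a constant number of random neighbour queries suffices to find a copy of $H$ in any member that is far from being $H$-free. Awofeso, Greaves, Lachish, Levi and Reidl proved that families of bounded expansion are $H$-testable, and asked for a characterization of the $H$-testable families. Mock and Rossmanith have since shown that bounded expansion is not necessary and that nowhere denseness is not sufficient.

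We give a characterization for all families closed under taking induced subgraphs. Such a family is $H$-testable if and only if every edge-disjoint collection of edges and short cycles in a member either has linearly many chords, or has a subcollection of linear size in which the members of each connected component share a vertex. In that case $\mathrm{poly}(1/\eps)$ queries suffice.

We also determine, for every connected graph $H$, exactly for which $r$ bounded $r$-admissibility makes $H$-freeness testable. The least such $r$ is computable, and every smaller radius requires polynomially many queries. In particular, the known radius $|V(H)|$ can be replaced by half the length of a longest induced cycle of $H$.
\end{abstract}

\section{Introduction}

A property tester inspects a small random part of a graph and must distinguish graphs that have a property from graphs that are far from having it. In the dense graph model of Goldreich, Goldwasser and Ron~\cite{GGR}, the natural properties that can be tested with one-sided error and a constant number of queries are known~\cite{AS}, and they include $H$-freeness for every graph $H$. Sparse graphs of unbounded degree behave differently. Already $C_4$-freeness needs polynomially many queries on graphs of bounded degeneracy~\cite{ELR}.

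Czumaj and Sohler~\cite{CS} studied the \emph{random neighbour oracle} model, in which a query at a vertex returns a uniformly random neighbour. They characterized the one-sided testable properties of minor-free families. The main step was to prove that these families are \emph{$H$-testable}, meaning that $H$-freeness is testable with one-sided error for every $H$.

Awofeso, Greaves, Lachish, Levi and Reidl~\cite{AGLLR} proposed to characterize all $H$-testable families. Let $\Adm^p_r$ be the family of graphs of $r$-admissibility at most $p$. They proved that $H$-freeness is testable on $\Adm^p_r$ for $r=|V(H)|$. Hence every family whose $r$-admissibility is bounded for each $r$, that is, every family of bounded expansion~\cite{NO}, is $H$-testable. Humeau, Kant\'e, Mock, Picavet and Vigny~\cite{HKMPV} also proved the latter statement.

Two questions remain. The first is where $H$-testability ends. Mock and Rossmanith~\cite{MR} showed that, among subgraph-closed families, nowhere denseness characterizes testability with subpolynomially many queries. For constantly many queries they found an $H$-testable family of unbounded expansion, and a $2$-degenerate nowhere dense family that is not $H$-testable.

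The second question is which radius a given $H$ needs. For the cycles $C_{2r}$ and $C_{2r+1}$ the answer is $r$~\cite{cycles}. Lachish, Levi, Newman and Reidl~\cite{LLNR} characterized the graphs, and the finite sets of graphs, for which radius $1$ suffices.

We answer the first question for all \emph{hereditary} families, those closed under taking induced subgraphs, and the second for all connected graphs. Our criterion uses a measure that we call \emph{$r$-scatter}. Consider any $N$ edge-disjoint subgraphs of $G$, each an edge or a cycle of length at most $r$. The $r$-scatter of $G$ is at most $p$ if one of the following always holds:
\begin{itemize}[nosep]
\item the cycles have at least $N/p$ distinct chords in total; or
\item at least $N/p$ of the subgraphs can each be assigned one of their vertices as a centre, so that intersecting subgraphs have the same centre.
\end{itemize}
Families of bounded expansion always satisfy the second alternative. The first admits $H$-testable families that lie in no subgraph-closed $H$-testable family (Example~\ref{ex:diamond}). No criterion that is preserved under deleting edges can detect these.

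Some closure assumption is needed if $H$-testability is to restrict the structure of a family. Add to each $n$-vertex graph $\lfloor n/j^3\rfloor$ disjoint copies of $K_j$, for every $j\ge2$. The resulting family is $H$-testable, since $H$ is found in the added cliques, and yet its members contain every graph as an induced subgraph.

Throughout, a one-sided tester rejects only when it has seen a copy of $H$, as the testers of~\cite{CS,AGLLR,HKMPV,MR} do. We discuss this convention in Section~\ref{sec:prelim}.

\paragraph*{Technical overview}
A graph that is far from being $H$-free contains linearly many edge-disjoint copies of $H$. Say that a vertex $x$ of $H$ \emph{determines} a vertex $y$ if copies that agree on $x$ also agree on $y$. After discarding all but a constant fraction of the copies, the image of $x$ either determines the image of $y$ or leaves it widely spread. A random walk then remembers the image of $y$ exactly as long as it passes through vertices that determine $y$. What a tester sees is therefore a \emph{quotient} of a forest, with identifications dictated by this \emph{pattern} of dependencies. Such patterns, and the graphs glued from them, appear in~\cite{LLNR}. Colouring the copies and trimming them so as to preserve degrees go back to~\cite{CS,HKMPV}.

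For the upper bound we show that $H$ is itself such a quotient as soon as each edge and each \emph{induced} cycle has a vertex determined by all its vertices. Bounded scatter lets us reach this situation, possibly after adding chords to $H$.

For the lower bound we start from many cycles that have few chords and no such vertex. These cycles need not be hard to find, and other cycles of the same length may be easy to find. We pass to an induced subgraph in which every cycle that a tester can see does have a vertex determined by all the others. We then glue cycles into a graph $H$ that cannot be embedded in this way.

The resulting theorems are as follows.

\begin{theorem}\label{thm:family}
A hereditary graph family is $H$-testable if and only if it has universally bounded $r$-scatter. Moreover, for every graph $H$ on $h$ vertices, $H$-freeness is testable with $(2p/\eps)^{O_H(1)}$ queries on the graphs of $h$-scatter at most $p$.
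\end{theorem}

Thus every sufficient condition for $H$-testability that passes to induced subgraphs implies ours. The patterns and quotients in the next statement are given in Definitions~\ref{def:pattern} and~\ref{def:quotient}.

\begin{theorem}\label{thm:radius}
Let $H$ be a connected graph on $h\ge2$ vertices and let $r\ge1$. The following are equivalent.
\begin{enumerate}[(a),nosep]
\item $H$-freeness is testable on $\Adm^p_r$ for every $p$.
\item For every $r$-pattern on $H$, the quotient of some coloured forest contains $H$ as a subgraph.
\end{enumerate}
Condition (b) is decidable, and it holds if $H$ has no induced cycle of length greater than $2r+1$. If it fails, then testing on $\Adm^h_r$ with $\eps=1/h$ requires $\Omega(n^{1/(2h)})$ queries for infinitely many $n$.
\end{theorem}

The bound $2r+1$ is best possible, because $C_{2r+2}$-freeness is not testable under bounded $r$-admissibility~\cite{cycles}.

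\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and families are closed under isomorphism. A graph is \emph{$H$-free} if it has no subgraph, induced or not, isomorphic to $H$. An $n$-vertex graph is \emph{$\eps$-far} from being $H$-free, for $0<\eps\le1$, if at least $\eps n$ edges must be deleted to make it $H$-free. If $H$ has an edge, every maximal set of edge-disjoint copies of $H$ in such a graph has at least $\eps n/|E(H)|$ members.

A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. It then has at most $dn$ edges and an orientation with out-degrees at most $d$.

Let $\Phi$ be a set of injective maps from a fixed finite set of \emph{colours} to $V(G)$. We call its members \emph{copies}, and write $\Phi(v)$ for the set of copies that pass through $v$, that is, have $v$ in their image. The vertex $v$ is \emph{used} if $\Phi(v)\neq\emptyset$. The set $\Phi$ is \emph{colourful} if $\phi(x)=\phi'(y)$ implies $x=y$ for all $\phi,\phi'\in\Phi$. Every used vertex then has a unique colour.

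\paragraph*{Property testing in the random neighbour oracle model}
A tester receives $n$, $\eps$ and access to a graph on $\{1,\dots,n\}$. A query at $v$ returns an independent uniformly random neighbour of $v$, or reports that $v$ is isolated. The \emph{discovered graph} consists of all $n$ vertices and the returned edges.

A one-sided tester for $H$-freeness on $\F$ accepts every $H$-free graph with probability $1$, and rejects every $\eps$-far member of $\F$ with probability at least $2/3$. We say that $H$-freeness is \emph{testable} on $\F$ if for each $\eps$ there is such a tester whose number of queries is bounded independently of $n$. The family is \emph{$H$-testable} if this holds for every graph $H$.

Any run of a tester also has positive probability on its own discovered graph. So a one-sided tester rejects only if the discovered graph contains $H$. One may instead require acceptance only for $H$-free members of $\F$, as in the formal definitions of~\cite{AGLLR,MR}. By the same argument this changes nothing for subgraph-closed families, and hence nothing in Theorem~\ref{thm:radius}. For hereditary families it is a different notion, under which the complete graphs are testable with no queries at all. We do not characterize that notion.

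\section{Graph admissibility and scatter}

Fix a linear order of $V(G)$. A path starting at $v$ is \emph{$r$-admissible} if it has at most $r$ edges, its last vertex is smaller than $v$, and its inner vertices are larger than $v$. We have $G\in\Adm^p_r$ if, for some order, no vertex $v$ starts more than $p$ such paths that are pairwise disjoint apart from $v$. In particular, $G$ is then $p$-degenerate.

For such an order and $p\geq2$, the $r$-admissible paths from any vertex have at most $p^r$ distinct last vertices (\cite{Dvorak}; see also~\cite[Section~3]{AGLLR}). Let $R_r(v)$ be the set of vertices $u$ that are the smallest vertex of some $v$--$u$ path with at most $r$ edges. Cutting that path at its successive minima gives
\begin{equation}\label{eq:reach}
|R_r(v)|\le (p^r+1)^r .
\end{equation}

\begin{definition}
An \emph{$r$-packing} in $G$ is a set of pairwise edge-disjoint subgraphs, each a single edge or a cycle of length at most $r$. A \emph{chord} of the packing is an edge of $G$ joining two non-consecutive vertices of one of its cycles. The packing is \emph{centred} if a vertex can be chosen in each member so that any two members with a common vertex have the same chosen vertex.
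\end{definition}

\begin{definition}
The \emph{$r$-scatter} $\sca_r(G)$ is the least positive integer $p$ such that every $r$-packing $\Pk$ in $G$ has at least $|\Pk|/p$ chords or a centred subpacking with at least $|\Pk|/p$ members. A family $\F$ has \emph{universally bounded $r$-scatter} if $\sup_{G\in\F}\sca_r(G)<\infty$ for every $r$.
\end{definition}

Scatter does not increase on passing to induced subgraphs. A centred packing of single edges is a star forest, so
\begin{equation}\label{eq:edges}
|E(G)|\le \sca_r(G)\,|V(G)| .
\end{equation}

We use the following random colouring argument several times.

\begin{lemma}\label{lem:isolate}
Let $\Phi$ be a set of copies with $k$ colours in $G$, and let $R(v)$ be a set of at most $p$ vertices for each $v\in V(G)$. There is a colourful $\Psi\subseteq\Phi$ with $|\Psi|\ge(k+1)^{-k(p+1)}|\Phi|$ such that, whenever $u\in R(v)$ is used by $\Psi$, every copy in $\Psi(v)$ passes through $u$.
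\end{lemma}

\begin{proof}
Independently give each vertex one of the $k$ colours or a blank, uniformly at random. Keep $\phi$ if each $\phi(x)$ receives colour $x$ and all vertices of $\bigcup_xR(\phi(x))$ outside the image of $\phi$ are blank. This prescribes the outcome at no more than $k(p+1)$ vertices. The kept copies have the required property.
\end{proof}

\begin{proposition}\label{prop:adm}
For all $p,r$ there is $c>0$ such that every $(2r+1)$-packing $\Pk$ in a graph of $\Adm^p_r$ has a centred subpacking of size at least $c|\Pk|$. Hence families of bounded expansion have universally bounded $r$-scatter.
\end{proposition}

\begin{proof}
Keep the members of the most frequent isomorphism type. Write them as maps in which colour $1$ goes to the smallest vertex, and apply Lemma~\ref{lem:isolate} with $R=R_r$, using~\eqref{eq:reach}. If two remaining copies $\phi,\phi'$ share a vertex $v$, then $\phi'(1)\in R_r(v)$. So $\phi$ passes through $\phi'(1)$, and $\phi(1)=\phi'(1)$.
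\end{proof}

\begin{example}\label{ex:diamond}
Let $B_i$ be an $i$-regular graph of girth greater than $i$. Obtain $D_i$ by replacing each edge $uv$ with two new adjacent vertices, both joined to $u$ and $v$. Let $\F$ consist of the induced subgraphs of the graphs $D_i$.

For $i\ge r$, each cycle of length at most $r$ in $D_i$ lies in one of these gadgets. The $4$-cycles of a packing have distinct chords. The edges and triangles are covered by Proposition~\ref{prop:adm}, since $D_i\in\Adm^3_1$. So $\F$ is $H$-testable by Theorem~\ref{thm:family}.

Deleting the edges between new vertices gives the graphs used for the lower bound in~\cite{MR}. They have $i|V(B_i)|/2$ edge-disjoint chordless $4$-cycles, of which at most $|V(B_i)|$ can form a centred packing. So no subgraph-closed family containing $\F$ is $H$-testable.
\end{example}

\section{Notations and Overview}

Let $\Phi$ be colourful. A colour $x$ \emph{determines} a colour $y$, written $x\to y$, if $\phi(x)=\phi'(x)$ implies $\phi(y)=\phi'(y)$ for all $\phi,\phi'\in\Phi$. This is a preorder, and dependencies persist in subsets of $\Phi$.

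We use the following terms for any preorder. A colour is \emph{light} if it determines every colour, and \emph{heavy} otherwise. A \emph{centre} of a set $S$ of colours is a member of $S$ determined by every member of $S$. A linear order is \emph{compatible} if $y<x$ whenever $x\to y$ and $y\not\to x$. Compatible orders exist. If $S$ has a centre, then its minimum in a compatible order is also a centre.

A colour is light for $\Phi$ exactly when each vertex of that colour lies in a single copy. Suppose that $\Phi$ consists of edge-disjoint embeddings of a graph $J$. If $xy\in E(J)$ and $x\to y$, then $x$ is light, because $\phi(x)$ determines an edge of $\phi$. This motivates the next definition.

\begin{definition}\label{def:pattern}
An \emph{$r$-pattern} on $H$ is a preorder on $V(H)$ in which every edge has a light end and every path with at most $r$ edges has a centre.
\end{definition}

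\begin{definition}\label{def:quotient}
Let $J$ be a graph with a preorder on its vertices. A \emph{coloured forest} is a finite forest $T$ with a homomorphism to $J$. The image of a node is its colour. The \emph{quotient} of $T$ is the simple graph obtained by identifying two nodes of the same colour $y$ whenever they are joined by a path all of whose colours determine $y$.
\end{definition}

The rest of this section gives a condition under which $J$ is a quotient, and shows that random exploration produces quotients. Section~\ref{sec:trim} prepares the sets of copies. Sections~\ref{sec:alg} and~\ref{sec:lower} prove the upper and lower bounds.

\begin{lemma}\label{lem:forest}
If every edge and every induced cycle of $J$ has a centre, then $J$, with each vertex as its own colour, is the quotient of a coloured forest with at most $|V(J)|^2$ nodes.
\end{lemma}

\begin{proof}
Call $U\subseteq V(J)$ \emph{closed} if $x\to y$ and $y\in U$ imply $x\in U$. We first find, by induction, a spanning forest $T$ of $J$ such that $T[U]$ and $J[U]$ have the same components for every closed $U$.

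Let $y$ be the minimum of a compatible order, and let $T'$ be such a forest for $J-y$. The set $U_y=\{x\neq y: x\to y\}$ is closed in $J-y$ and contains all neighbours of $y$. Take two neighbours of $y$ in the same component of $J-y$, and cut a shortest path between them in $J-y$ at the neighbours of $y$. Each part forms an induced cycle with $y$, and $y$ is a centre of that cycle. So the path lies in $U_y$, and the two neighbours are connected in $T'[U_y]$.

Obtain $T$ from $T'$ by joining $y$ to one neighbour in each component of $J-y$ that contains one. Closed sets that avoid $y$ are unaffected. A closed set $U$ containing $y$ contains $U_y$, so $y$ is connected in $T[U]$ to each of its neighbours. This completes the induction.

Now, for each edge $xy\in E(J)\setminus E(T)$, named so that $x\to y$, attach a new leaf of colour $y$ to $x$. The colours that determine $y$ form a closed set containing $x$ and $y$. The path of $T$ from $x$ to $y$ stays in this set, so the quotient identifies the leaf with $y$.
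\end{proof}

For the rest of the section, $\Phi$ is a nonempty colourful set of edge-disjoint embeddings of a $k$-vertex graph $J$. For a used vertex $v$ of colour $x$, put
\[
A(v)=\{\phi(y):x\to y\},
\]
where $\phi\in\Phi(v)$ is arbitrary. The following properties are immediate.
\begin{enumerate}[label=(A\arabic*),nosep]
\item $A(v)$ contains $v$ and at most one vertex of each colour. If $u\in A(v)$, then $A(u)\subseteq A(v)$.
\item If $v$ and $w$ lie in a common copy, $u\in A(v)$, and the colour of $w$ determines the colour of $u$, then $u\in A(w)$.
\end{enumerate}

\begin{definition}
A colourful set $\Phi$ is \emph{$\eta$-homogeneous} if, whenever $x\not\to y$, every vertex $v$ of colour $x$ and every vertex $u$ of colour $y$ satisfy $|\Phi(v)\cap\Phi(u)|\le\eta|\Phi(v)|$.
\end{definition}

In such a set, every vertex of a heavy colour lies in at least $1/\eta$ copies.

An \emph{exploration} builds a coloured forest $T$ one node at a time. Each node $t$ \emph{carries} a used vertex $v$ and has its colour, and we write $A(t)=A(v)$. A new node is either a root or is created by a \emph{step}. A step selects an existing node, possibly adaptively, with vertex $v$ of colour $x$. It draws $\phi$ uniformly from $\Phi(v)$ and adds a child carrying $\phi(y)$, for a neighbour $y$ of $x$ in $J$. The \emph{explored graph} is the image of $T$.

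The exploration is \emph{clean} if, for each node $t$, every member of $A(t)$ that belongs to $A(t')$ for an earlier node $t'$ also belongs to the set $A$ of the parent of $t$. For a root we require that there is no such member.

\begin{lemma}\label{lem:clean}
The following hold for every exploration.
\begin{enumerate}[(i),nosep]
\item Nodes identified in the quotient carry the same vertex.
\item If the exploration is clean, then for each carried vertex $u$ the set $T_u=\{t:u\in A(t)\}$ is a subtree whose colours all determine the colour of $u$. Moreover, the explored graph is isomorphic to the quotient of $T$.
\item If $\Phi$ is $\eta$-homogeneous, a step taken after at most $q$ nodes violates cleanness with conditional probability at most $qk\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (A2) along the path between the two nodes. For (ii), every node of $T_u$ except the earliest has its parent in $T_u$. So two nodes carrying $u$ are joined within $T_u$ and are identified in the quotient. Together with (i) this gives the isomorphism.

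For (iii), consider a step from $v$ to $w$ through the copy $\phi$. A vertex $u\in A(w)\setminus A(v)$ lies in $\phi$, and by (A2) its colour is not determined by that of $v$. Each fixed vertex therefore arises in this way with probability at most $\eta$. At most $qk$ vertices must be avoided.
\end{proof}

For a fixed rooted coloured forest $T$, the \emph{$T$-walk} is the exploration with forest $T$ in which a root of colour $x$ carries $\phi(x)$ for an independent uniform $\phi\in\Phi$. By induction, the copy drawn in each step of a $T$-walk is uniformly distributed on $\Phi$.

\section{Trimming}\label{sec:trim}

We trim sets of copies in three ways, all used only in the analysis. The first is standard~\cite{CS,HKMPV}.

\begin{lemma}\label{lem:degree}
Let $G$ have $n$ vertices and at most $pn$ edges, where $p\ge1$. Let $\Phi$ be a nonempty set of edge-disjoint embeddings in $G$ of a graph without isolated vertices, and put $\gamma=|\Phi|/(4pn)$. There is $\Psi\subseteq\Phi$ with $|\Psi|\ge\gamma n$ such that every vertex $v$ used by $\Psi$ satisfies $|\Psi(v)|\ge\gamma\deg_G(v)\ge\gamma|\Phi(v)|$.
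\end{lemma}

\begin{proof}
While some used vertex $v$ lies in fewer than $\gamma\deg_G(v)$ remaining copies, delete these copies. At most $2\gamma pn=|\Phi|/2$ copies are lost. The last inequality follows from edge-disjointness.
\end{proof}

The other two concern sequences $(\Phi_i)$ of nonempty sets of copies with a fixed set of $k$ colours. A \emph{refinement} is obtained by passing to a subsequence and to subsets of size at least $c|\Phi_i|$, for a constant $c>0$. The sequence is \emph{homogeneous} if all $\Phi_i$ are colourful with the same preorder, and $\Phi_i$ is $\eta_i$-homogeneous with $\eta_i\to0$.

\begin{lemma}\label{lem:homog}
Every sequence of colourful sets has a homogeneous refinement.
\end{lemma}

\begin{proof}
Write $x\to y$ if this holds for every $i$, and pass to a refinement with as many such pairs as possible. Call $\phi\in\Phi_i$ \emph{$\theta$-popular} if, for some pair $x\not\to y$, more than $\theta|\Phi_i(\phi(x))|$ copies agree with $\phi$ on both $x$ and $y$.

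For fixed $\theta>0$, the fraction of $\theta$-popular copies tends to $0$. Otherwise, along a subsequence, a constant fraction is popular for one pair $(x,y)$. Among those through a given vertex of colour $x$, there are fewer than $1/\theta$ values of $\phi(y)$. Keeping the most frequent value at each such vertex gives a refinement with $x\to y$, contrary to maximality.

We can therefore choose $\theta_i\to0$ so that, for large $i$, at most a quarter of the copies are $\theta_i$-popular. Delete them. Then, while some used vertex $v$ retains fewer than $|\Phi_i(v)|/(4k)$ copies, delete its remaining copies. This loses at most another quarter. What remains is $4k\theta_i$-homogeneous, and its preorder is $\to$ once $4k\theta_i<1$.
\end{proof}

In a hereditary family we cannot delete the edges outside the copies. The next definition records the control that we retain over them.

\begin{definition}
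Let $J$ be a graph without isolated vertices. A \emph{$J$-system in $\F$} consists of graphs $G_i\in\F$ and a homogeneous sequence $(\Phi_i)$ such that
\begin{enumerate}[label=(S\arabic*),nosep]
\item $\Phi_i$ is a set of edge-disjoint embeddings of $J$ in $G_i$ that uses every vertex;
\item every edge $vw$ of $G_i$ satisfies $w\in A(v)$ or $v\in A(w)$;
\item every edge of $G_i$ that is not an edge of one of these copies of $J$ has two ends of heavy colours. We call such edges \emph{hidden}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
Let $\F$ be hereditary and of bounded degeneracy, and let $C$ be a graph without isolated vertices. Let each $\Phi_i$ be a nonempty set of edge-disjoint embeddings of $C$ in a member of $\F$. Then some refinement, together with the subgraphs induced by its used vertices, is a $J$-system in $\F$ for a graph $J\supseteq C$ on $V(C)$.
\end{lemma}

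\begin{proof}
Orient each host graph with bounded out-degree, and apply Lemma~\ref{lem:isolate} to the out-neighbourhoods. Refine so that all copies induce the same oriented graph $J^+$ on $V(C)$, and then apply Lemma~\ref{lem:homog}.

If an arc goes from a used vertex $v$ to a used vertex $w$, then every copy through $v$ passes through $w$. Hence each edge between used vertices is the image of an arc of $J^+$ under a copy, and $x\to y$ for each arc $xy$ of $J^+$. This gives (S2). Let $J$ consist of the edges of $J^+$ with a light end. Its copies are edge-disjoint, and (S3) holds. Finally, $C\subseteq J$ because the copies of $C$ are edge-disjoint.
\end{proof}

\section{The graph querying algorithm}\label{sec:alg}

We use the bounded random search of~\cite{CS,AGLLR}.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm 1} (with parameter $s$)
\begin{enumerate}[nosep]
\item Let $S$ consist of $s$ independent uniformly random vertices.
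\item Repeat $s$ times: query each vertex of $S$ exactly $s$ times, then add the answers to $S$.
\item Reject if the discovered graph contains $H$. Otherwise accept.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm never rejects an $H$-free graph, and its number of queries is bounded in terms of $s$. Our testers repeat it independently and reject if some run rejects.

\begin{lemma}\label{lem:follow}
Let $\Psi$ be a colourful set of embeddings of $J$ given by Lemma~\ref{lem:degree}. Let $T$ be a coloured forest with at most $s$ nodes, rooted at nodes of light colours. If the $T$-walk in $\Psi$ explores a graph containing $H$ with probability $\pi$, then Algorithm~1 rejects with probability at least $\gamma^{|T|}\pi$.
\end{lemma}

\begin{proof}
Number the nodes. If node $j$ is a root, assign to it the $j$th initial vertex. If it has depth $a\geq1$, assign to it the answer to the $j$th query in round $a$ at the vertex assigned to its parent. Distinct nodes use distinct random draws.

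Fix an outcome of the $T$-walk. The walk produces the vertex at a root with probability $1/|\Psi|$, and the algorithm does so with probability $1/n$. For a child of a node carrying $v$, the two probabilities are $1/|\Psi(v)|$ and $1/\deg_G(v)$. In each case the second is at least $\gamma$ times the first. Multiply, and sum over the outcomes containing $H$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:family}]
We may assume that $n\ge h$ and that $H$ has an edge. Isolated vertices of $H$ then play no role, so we discard them. Let $G$ be $\eps$-far from being $H$-free, with $\sca_h(G)\le p$. Lemma~\ref{lem:isolate}, with all $R(v)$ empty, gives a colourful set $\Phi$ of $\Omega_H(\eps n)$ edge-disjoint embeddings of $H$. Put $J=H$.

While some edge or induced cycle $Z$ of $J$ has no centre, apply the definition of scatter to the packing $\{\phi(Z):\phi\in\Phi\}$.
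\begin{itemize}
\item Suppose that it has a centred subpacking of size at least $|\Phi|/p$. Keep at least $|\Phi|/(ph)$ of these copies whose chosen vertices have the same colour. That colour is now a centre of $Z$.
\item Otherwise it has at least $|\Phi|/p$ chords. There are then non-consecutive $x,y\in V(Z)$ and at least $|\Phi|/(ph^2)$ copies for which the pairs $\phi(x)\phi(y)$ are distinct edges of $G$. Keep these copies and add $xy$ to $J$. The copies stay edge-disjoint, since $\Phi$ is colourful and $xy$ was not an edge of $J$.
\end{itemize}
No vertex set is treated twice, so the process stops within $2^h$ rounds. By~\eqref{eq:edges}, Lemma~\ref{lem:degree} now applies with $\gamma\ge(\eps/2p)^{O_H(1)}$.

Let $T$ be given by Lemma~\ref{lem:forest} for the final graph $J$. Every edge of $J$ has a light end, so each tree of $T$ can be rooted at a light colour. By Lemma~\ref{lem:clean}(i) and colourfulness, every $T$-walk explores a copy of $J$, which contains $H$. By Lemma~\ref{lem:follow}, $O(\gamma^{-h^2})$ runs with $s=h^2$ suffice.
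\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}, apart from the lower bound]
Assume (b), and suppose that (a) fails for some $p$ and $\eps$. For each $i$ there is then an $\eps$-far graph $G_i\in\Adm^p_r$ on which $i$ runs with $s=i$ reject with probability less than $2/3$.

Take $\Omega(|V(G_i)|)$ edge-disjoint embeddings of $H$ whose vertices all appear in the same relative order in an admissibility order of $G_i$. Apply Lemma~\ref{lem:isolate} with $R=R_r$. If $y$ is the smallest vertex of a path of $H$ with at most $r$ edges, and $x$ lies on that path, then $\phi(y)\in R_r(\phi(x))$ for each copy. Hence $x\to y$. After applying Lemma~\ref{lem:homog}, the common preorder is therefore an $r$-pattern. Apply Lemma~\ref{lem:degree}, in which $\gamma$ is bounded away from $0$. This multiplies $\eta_i$ by at most $1/\gamma$, so for large $i$ the sequence stays homogeneous with the same pattern.

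By (b), the quotient of some coloured forest $T$ contains $H$. Since $H$ is connected, we may take $T$ to be a tree, rooted at a light colour. By Lemma~\ref{lem:clean}, the $T$-walk explores this quotient with probability $1-o(1)$. By Lemma~\ref{lem:follow}, a single run rejects with probability bounded away from $0$ for large $i$. This is a contradiction.

Next suppose that no induced cycle of $H$ is longer than $2r+1$. Fix an $r$-pattern and a compatible order. Each vertex of an induced cycle is joined to the minimum of the cycle by a subpath with at most $r$ edges, so that minimum is a centre. Lemma~\ref{lem:forest} gives (b).

For decidability, suppose that $H$ lies in the quotient of a tree $T$. Mark one edge of $T$ for each edge of $H$, and keep the smallest subtree containing the marked edges. Cut it at its branching nodes and at the ends of marked edges. This gives $O(h^2)$ paths. Replace each unmarked one by a path of length at most $3h$ with the same end colours and the same set of colours. The identifications among the ends of marked edges do not change. So it suffices to check trees with $O(h^3)$ nodes, for finitely many patterns.
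\end{proof}

\section{Lower bounds}\label{sec:lower}

When discussing a system we write $N=|\Phi_i|$ and $\eta=\eta_i$, and $k$ for the number of colours.

\begin{lemma}\label{lem:view}
Consider a $J$-system in which every vertex lies in at most $\eta N$ copies. Run any $q$-query algorithm on a uniformly random labelling of $G_i$. With probability $1-O_k(q^2\eta)$, the discovered edges are those of a clean exploration.
\end{lemma}

\begin{proof}
We may assume that $q^2\eta\le1/4$. Some colour is light, so $|V(G_i)|\ge N\ge1/\eta\geq4q$. Condition on the history, including the identities of the vertices queried or returned so far.

A newly named label belongs to a uniformly random unseen vertex, of which there are at least $N/2$. We make it a root. A fixed vertex $u$ belongs to $A(v)$ for at most $k|\Phi_i(u)|\le k\eta N$ vertices $v$. So this root violates cleanness with probability $O_k(q\eta)$.

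Now consider a query at $v$. By (S2) and (S3), at least $1/\eta$ copies pass through both ends of any hidden edge. So $v$ meets at most $k\eta|\Phi_i(v)|\le k\eta\deg(v)$ hidden edges, and one of them is returned with probability at most $k\eta$. Otherwise the returned edge belongs to a uniformly random copy in $\Phi_i(v)$, so the query is a step. Lemma~\ref{lem:clean}(iii) and a union bound over at most $2q$ nodes finish the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:radius}]
Let $\to$ be an $r$-pattern for which no quotient contains $H$, and put $D(x)=\{y:x\to y\}$. For $m\geq2$ and each $a\in\{1,\dots,m\}^{V(H)}$, define
\[
\phi_a(x)=(x,\,a|_{D(x)}).
\]
Let $G_m$ be the union of these $N=m^h$ copies of $H$. They are edge-disjoint, because every edge of $H$ has a light end. As $|V(G_m)|\le hN$, the graph is $1/h$-far from being $H$-free. The copies form an $H$-system with preorder $\to$ and $\eta=1/m$, and each vertex lies in at most $N/m$ of them. By Lemmas~\ref{lem:view} and~\ref{lem:clean}(ii), finding $H$ requires $\Omega(\sqrt m)$ queries.

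It remains to show that $G_m\in\Adm^h_r$. Order its vertices by a compatible order of their colours, breaking ties arbitrarily. Consider an $r$-admissible path from $v$ to a vertex $u$ of colour $y$. Its colours form a walk of length at most $r$ in $H$ with minimum $y$. Each of them is joined to $y$ by a path within this walk, and so determines $y$. By (A2), $u\in A(v)$. Hence there are at most $h$ possible ends $u$.
\end{proof}

We turn to the necessity of the condition in Theorem~\ref{thm:family}.

\paragraph*{Bounded degeneracy}
We use a theorem of Kwan, Letzter, Sudakov and Tran~\cite{KLST}: for all $t$ and $d$, every $K_t$-free graph of sufficiently large minimum degree has an induced bipartite subgraph of minimum degree at least $d$.

\begin{lemma}\label{lem:degen}
A hereditary $H$-testable family $\F$ has bounded degeneracy.
\end{lemma}

\begin{proof}
In a graph of minimum degree $d$, the probability that one of $q$ queries returns a vertex already seen is at most $2q^2/d$. If none does, the discovered graph is a forest. Since $C_4$-freeness is testable, every $n$-vertex member of sufficiently large minimum degree can therefore be made $C_4$-free by deleting fewer than $n/8$ edges. In particular, $\F$ excludes some complete graph.

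Suppose that the degeneracy is unbounded. By~\cite{KLST}, $\F$ has bipartite members of arbitrarily large minimum degree. Pass to an induced subgraph $G$ whose minimum degree $d$ is largest, and let $n=|V(G)|$. Then $G$ is $d$-degenerate and has at most $dn$ edges. From its larger side, discard the at most $n/4$ vertices of degree above $4d$, and the ends of fewer than $n/8$ edges meeting all $4$-cycles. This leaves a set $L$ of at least $n/8$ vertices with degrees in $[d,4d]$, any two of which have at most one common neighbour in $G$.

Fix an integer $\lambda\ge2$, and let $d$ be large in terms of $\lambda$. Put each vertex of the other side into a set $B$ independently with probability $1/d$. Let $X$ count the vertices of $L$ with at least $\lambda$ neighbours in $B$, and let $Y$ count those with none.

For distinct $v,w\in L$, the vertex $w$ has no neighbour in $B$ with probability at least $4^{-4}$. Independently, at least $\lambda$ of the $d-1$ or more neighbours of $v$ not adjacent to $w$ lie in $B$ with probability $\Omega_\lambda(1)$. So $\mathbb E[XY]\ge cn^2$ for some $c=c(\lambda)>0$. Since $X,Y\le n$, both are at least $cn/2$ with probability at least $c/2$. By Markov's inequality, some such outcome also has $|B|\le4n/(cd)$. The set $B$ is then nonempty.

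As $d$ is large, we can take $B$, together with $|B|$ vertices counted by $X$ and $\lambda|B|$ vertices counted by $Y$. They induce a member of $\F$ with $(\lambda+2)|B|$ vertices and at least $\lambda|B|$ edges, which is $1/2$-far from being $K_2$-free. At most $2|B|$ of its vertices are not isolated. Under a random labelling, $q$ queries find an edge with probability at most $2q/(\lambda+2)$. Since $\lambda$ is arbitrary, $K_2$-freeness is not testable, a contradiction.
\end{proof}

\paragraph*{Cycle systems}
From now on $\F$ is hereditary and has bounded degeneracy. A \emph{cycle system} is a $C$-system for a cycle $C$. It is \emph{centreless} if $V(C)$ has no centre.

\begin{lemma}\label{lem:extract}
If $\sca_r$ is unbounded on $\F$ for some $r$, then $\F$ has a centreless cycle system.
\end{lemma}

\begin{proof}
Take $r$-packings $\Pk_i$ with fewer than $|\Pk_i|/i$ chords and no centred subpacking of size at least $|\Pk_i|/i$. After refining, all members are copies of one graph $C$. Lemma~\ref{lem:system} gives a $J$-system with $J\supseteq C$ and $\Omega(|\Pk_i|)$ copies. An edge of $J$ outside $C$ would give each copy its own chord, so $J=C$. A centre of $V(C)$ would make the copies a centred packing, so there is none. By (S2), $C$ is not a single edge.
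\end{proof}

In a centreless cycle system, let $I_y$ be the component containing $y$ of the subgraph of $C$ induced by $\{x:x\to y\}$. It is a path, and $x\in I_y$ implies $I_x\subseteq I_y$.

\begin{definition}
A centreless cycle system is \emph{tame} if every component of every intersection $I_y\cap I_z$ equals $I_x$ for some $x$.
\end{definition}

\begin{lemma}\label{lem:tame}
In a clean exploration of a tame system, every cycle $Z$ of the explored graph has a vertex $u$ such that $u\in A(v)$ for all $v\in V(Z)$.
\end{lemma}

\begin{proof}
On $V(Z)$, write $v\preceq u$ if $u\in A(v)$. This is a preorder, and $v\preceq u$ implies $T_v\subseteq T_u$. By Lemma~\ref{lem:clean}(ii), if $u$ has colour $y$, then all colours in $T_u$ lie in $I_y$.

Among the maximal elements of this preorder, choose $u$ so that the earliest node $t$ of $T_u$ is as late as possible. Let $y$ be the colour of $u$ and $s$ the colour of $t$. If $u'$ is maximal and $T_{u'}$ meets $T_u$, then $t\in T_{u'}$. Indeed, the earliest nodes of the two subtrees are ancestors of a common node, and $t$ is the later of them.

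Suppose that $D=\{v\in V(Z):v\preceq u\}$ is not all of $V(Z)$. Call an edge $vw$ of $Z$ an \emph{exit} if $v\in D$ and $w\notin D$. For an exit, (A2) shows that the colour of $w$ does not determine $y$. So the colour of $v$ is an end of the path $I_y$. By (S2) we have $v\preceq w$, since $w\preceq v$ would put $w$ in $D$. Choose a maximal $u'\succeq w$, of colour $z$. Then $y\not\to z$. Otherwise $u,u'\in A(v)$ would give $u\preceq u'$, and hence $w\preceq u'\preceq u$.

The subtree $T_u\cap T_{u'}$ contains $T_v$, and therefore contains $t$. Its colours lie in one component $W$ of $I_y\cap I_z$. Thus $W$ is a subpath of $I_y$ that contains $s$ and the colour of $v$, but not $y$. It follows that the colour of $v$ is the end $e\neq y$ of $I_y$ lying on the same side of $y$ as $s$. This end is the same for all exits.

The paths $W$ obtained from the different exits all end at $e$, so they are nested. By tameness the largest is $I_x$ for some $x\ne y$. Let $c$ be the member of $A(t)$ of colour $x$. For each exit $vw$, the path of $T$ from $t$ to a node carrying $v$ has all its colours in $I_x$. Hence $c\in A(v)$ by (A2).

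Follow $Z$ from $u$ in both directions up to the first exit. This gives two paths in $D$ that share only $u$. On each, the colours walk within $I_y$ from $y$ to $e$, so they visit $x$. After the last visit they stay between $x$ and $e$, and hence in $I_x$. Applying (A2) backwards from the exit shows that the vertex at this last visit is $c$. So both paths contain $c\ne u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $\F$ has a centreless cycle system, then it has a tame one.
\end{lemma}

\begin{proof}
Call a cycle system \emph{split} if it has colours $y,z$ such that neither determines the other, every colour determines $y$ or $z$, and distinct copies have distinct pairs $(\phi(y),\phi(z))$. Its \emph{width} is the length of the longer $y$--$z$ arc of the cycle. A split system is centreless: a centre would determine $y$, say, and then $z\to y$. We show that a system that is not tame yields a split one, and that a split system of minimum width is tame.

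\smallskip\noindent\emph{Step 1: a shortest defect.}
Take a centreless cycle system that is not tame. A \emph{defect} is a triple $(y,z,W)$, where $W$ is a component of $I_y\cap I_z$ that is not of the form $I_x$. Neither of $y,z$ determines the other, since $y\to z$ would give $I_y\subseteq I_z$ and $W=I_y$.

The path in $I_y$ from $W$ to $y$ and the path in $I_z$ from $W$ to $z$ leave $W$ in opposite directions, since $W$ is a component. They do not meet outside $W$, since $y\notin I_z$. Together with $W$ they form a $y$--$z$ path $P$ in $C$. Choose the defect so that $P$ is shortest. Then
\begin{equation}\label{eq:defect}
W\not\subseteq I_x\quad\text{for every inner vertex $x$ of $P$.}
\end{equation}
For $x\in W$ this holds because $I_x\subseteq W$. If it failed for some $x$ between $y$ and $W$, then $(x,z,W)$ would be a defect with a shorter path. The other side is symmetric.

\smallskip\noindent\emph{Step 2: a split system of width at most the length of $P$.}
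Call a cycle of $G_i$ \emph{good} if it consists of two paths coloured like $P$, with common ends $u$ of colour $y$ and $u'$ of colour $z$, such that
\begin{itemize}[nosep]
\item no edge of $G_i$ joins the interiors of the two paths; and
\item $u\in A(v)$ for every vertex $v$ whose colour lies on $P$ from $y$ up to and including $W$, and $u'\in A(v)$ for every other vertex $v$ of the cycle.
\end{itemize}
We call $u$ and $u'$ its \emph{poles}.

Fix $w\in W$. Form a coloured tree $T$ from two copies of $P$ by joining their nodes of colour $w$ with a path whose colours stay in $W$ and visit all of $W$. Root it at one of these two nodes, and run the $T$-walk with initial copy $\phi$. By (A2), both copies of $P$ yield paths from $\phi(y)$ to $\phi(z)$ that satisfy the second condition.

With probability $1-O(\eta)$ the walk is clean. Let $v$ be an inner vertex of either path, of colour $x$, and let $v'$ be an inner vertex of the other. If $v\in A(v')$, then $T_v$ contains the joining path. This gives $W\subseteq I_x$, contrary to~\eqref{eq:defect}. So $v\notin A(v')$ and, symmetrically, $v'\notin A(v)$. By (S2), $v$ and $v'$ are distinct and non-adjacent. The walk thus yields a good cycle.

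Take a maximal set of edge-disjoint good cycles in $G_i$ with distinct pairs of poles. Let $Q_i$ be the graph whose edges are these pairs, and suppose that it is $d$-degenerate. Orienting it with out-degrees at most $d$ shows, by homogeneity, that $\phi(y)\phi(z)\in E(Q_i)$ with probability at most $2d\eta$. The colours $y$ and $z$ are heavy, so each has at most $\eta N$ vertices. Hence the chosen cycles have $O(d\eta N)$ edges in total. The walk uses any fixed edge with probability at most $|T|/N$. With probability $1-O((d+1)\eta)$ it therefore yields a good cycle that can be added to the set. Maximality now forces the degeneracy of $Q_i$ to tend to infinity.

Keep the cycles that correspond to a subgraph of $Q_i$ whose minimum degree tends to infinity, and apply Lemma~\ref{lem:system} to them. In the resulting $J$-system, distinct copies have distinct pairs of poles, and every colour determines $y$ or $z$. The number of poles is a vanishing fraction of the number of copies, so neither of $y,z$ determines the other.

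The graph $J$ consists of two $y$--$z$ arcs and possibly some further edges. It has no edge between the interiors of the arcs, and by (S2) it does not contain $yz$. Among the colours of each arc choose a shortest $y$--$z$ path of $J$, and delete all vertices of the other colours. The remaining colours induce a cycle in $J$. Distinct copies stay distinct, so dependencies, heavy colours and homogeneity are unchanged. As $\F$ is hereditary, this is the required split system.

\smallskip\noindent\emph{Step 3: minimum width.}
If the system given in the lemma is not tame, then $\F$ has a split system. Take one of minimum width, with special colours $y_0,z_0$. Suppose that it is not tame, and choose $(y,z,W)$ and $P$ for it as in Step~1.

If $y_0$ is an inner vertex of $P$, then, say, $y_0\in I_y$. The colour $y$ cannot determine $z_0$, so it determines $y_0$. Hence $I_{y_0}=I_y\supseteq W$, contrary to~\eqref{eq:defect}. The same applies to $z_0$. So $P$ lies in one of the two arcs. By Step~2 and the minimality of the width, it is the whole arc, and $\{y,z\}=\{y_0,z_0\}$. Every colour of $W$ now determines both $y_0$ and $z_0$, and is therefore light. Then $W\subseteq I_x$ for each $x\in W$, again contrary to~\eqref{eq:defect}.
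\end{proof}

\paragraph*{The forbidden graph}
It remains to turn a tame system into a graph that no tester can find.

\begin{lemma}\label{lem:hard}
If $\F$ has a tame system, then there is a connected graph $H$ such that $H$-freeness is not testable on $\F$.
\end{lemma}

\begin{proof}
Let $C$ be the cycle of the system, of length $k$. We build $H$ from \emph{pieces}, each a copy of $C$. The \emph{type} of a vertex of a piece is the corresponding vertex of $C$. Start with one piece of depth $0$. For each piece of depth less than $k$ and each heavy $x$, add $k+1$ pieces of the next depth, called its \emph{$x$-children}. Each $x$-child shares with its parent the vertices whose types are determined by $x$. Its other vertices are new. Let $M$ be the number of pieces.

\smallskip\noindent\emph{The graphs $G_i$ are far from being $H$-free.}
Map the first piece to a uniformly random copy in $\Phi_i$. Map each $x$-child to a uniformly random copy through the image of its parent's vertex of type $x$. These maps agree on shared vertices, and each piece receives a uniformly distributed copy.

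A new vertex of an $x$-child has a type not determined by $x$. By homogeneity it collides with any given earlier vertex with probability at most $\eta$. So the map is injective with probability $1-o(1)$. If fewer than $N/(2M)$ edges are deleted from $G_i$, the image avoids them all with probability greater than $1/2$. Since $|V(G_i)|\le kN$, the graph $G_i$ is $1/(2kM)$-far from being $H$-free for large $i$.

\smallskip\noindent\emph{No clean exploration contains $H$.}
Suppose that one does, and identify $H$ with a subgraph of the explored graph. Types need not agree with colours. By Lemma~\ref{lem:tame}, each piece $Z$ has a vertex $c(Z)$ that lies in $A(v)$ for all $v\in V(Z)$.

We choose pieces $Z_0,\dots,Z_k$, starting with the piece of depth $0$. Given $Z_j$ with $j<k$, let $y$ be the type of $c(Z_j)$. As the system is centreless, there is an $x$ with $x\not\to y$. Let $v$ be the vertex of type $x$ in $Z_j$. All $k+1$ of the $x$-children $Z$ of $Z_j$ contain $v$, so $c(Z)\in A(v)$ for each of them. Since $|A(v)|\le k$, two of them have the same vertex $c(Z)$. Let $Z_{j+1}$ be one of these two.

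Distinct children meet only in their parent. So $c(Z_{j+1})\in V(Z_j)$, and hence $c(Z_j)\in A(c(Z_{j+1}))$. On the other hand, $c(Z_j)$ lies neither in $Z_{j+1}$ nor in any descendant of it, because $x\not\to y$. Thus $c(Z_0),\dots,c(Z_k)$ are distinct. By (A1) they all belong to $A(c(Z_k))$, which has at most $k$ members. This is a contradiction.

\smallskip
Finally, let $u$ be any vertex of $G_i$, and choose a colour $x$ that does not determine the colour of $u$. Summing the homogeneity bound over the vertices of colour $x$ gives $|\Phi_i(u)|\le\eta N$. Lemma~\ref{lem:view} therefore applies. It shows that any fixed number of queries finds $H$ in a randomly labelled $G_i$ with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Sufficiency and the query bound were proved in Section~\ref{sec:alg}. Conversely, let $\F$ be hereditary and $H$-testable. It has bounded degeneracy by Lemma~\ref{lem:degen}. If some $\sca_r$ were unbounded on $\F$, then Lemmas~\ref{lem:extract} and~\ref{lem:reduce} would give a tame system in $\F$. By Lemma~\ref{lem:hard}, this contradicts $H$-testability.
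\end{proof}

\end{document}
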